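\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{\textsf{#1}}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{Drawing Subcubic 1-Planar Graphs\\with One Bend and Four Slopes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Subcubic 1-Planar Graphs with One Bend and Four Slopes}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kindermann, Montecchiani, Schlipf, and Schulz that $3$-connected cubic $1$-planar graphs have $1$-planar drawings with at most $1$ bend per edge, at most $4$ slopes, and vertex and crossing resolution at least $\pi/4$. We first move each crossing onto a horizontal segment at the upper end of an edge, and then straighten everything else in one bottom-up sweep. The proof needs no connectivity assumption and works for all subcubic $1$-planar graphs, which answers a question of the same authors.
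\end{abstract}

\section{Introduction}\label{sec:intro}

A drawing in which no edge has more than one crossing is called \emph{$1$-planar}, and so is a graph that has such a drawing. These graphs go back to Ringel~\cite{ringel}; see~\cite{survey} for a survey. We look for $1$-planar drawings whose edges are polylines with few bends and few slopes, and whose angles at vertices and crossings are large. Kindermann, Montecchiani, Schlipf, and Schulz~\cite{kmss} proved that, for $3$-connected cubic $1$-planar graphs, one bend per edge and four slopes suffice, with all these angles at least $\pi/4$. They asked whether the same holds for all \emph{subcubic} $1$-planar graphs, that is, those of maximum degree at most~$3$.

\paragraph{Related work.}
Planar graphs of maximum degree $\Delta$ have straight-line planar drawings with $2^{O(\Delta)}$ slopes~\cite{kpp}. With one bend per edge, $\Delta-1$ slopes are enough for $\Delta\ge4$, as shown by Angelini et al.~\cite{ablm}. For $1$-planar graphs, Argyriou et al.~\cite{argyriou} obtained orthogonal drawings with three bends per edge when $\Delta\le 4$. Recently, Bekos et al.~\cite{twobend} obtained drawings with two bends per edge and $\Delta$ slopes in the $2$-connected case.

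To our knowledge, the only earlier proof of the four-slope theorem is the one in~\cite{kmss}. It turns the crossings into dummy vertices, re-embeds the graph so that the result is $3$-connected, and follows a canonical ordering. Along the way it maintains six invariants, stretches the partial drawing along suitable cuts, and distinguishes many configurations of edges around a dummy vertex.

Our proof borrows several known ideas. Brandenburg~\cite{brandenburg} and Evans et al.~\cite{evans} constructed bar $1$-visibility representations by enclosing each crossing in a $4$-cycle, deleting the crossing edges, $st$-orienting the remaining plane graph, and reinserting the deleted edges face by face. The first two steps of Lemma~\ref{le:hook} adapt this scheme, with a horizontal edge segment in the role of their crossed bar. Sweeping upwards while keeping the unfinished edges in left-to-right order is familiar from Biedl and Kant~\cite{bk}. Edges made of a ray and a horizontal segment are used in~\cite{ablm}.

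\paragraph{Our contribution.}
In Section~\ref{sec:main}, we prove the four-slope theorem for every subcubic $1$-planar graph. Two observations replace the machinery of~\cite{kmss}. First, every crossing can be put on a horizontal segment that ends at a vertex, so crossings never have to be treated as vertices. Second, if each vertex is placed only slightly above the previous one, then the unfinished edges have no room to collide, so nothing has to be stretched. The only result we use without proof is a textbook fact on planar graphs, stated in Section~\ref{sec:prelim}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, except that the auxiliary plane graph $H$ below may have parallel edges. We use the conventions of~\cite{kmss}. In a \emph{drawing}, no edge passes through a vertex, and two edges meet at most once, in a common endpoint or in a proper crossing. Hence two crossing edges have four distinct endpoints. A drawing is \emph{$1$-bend} if each edge consists of at most two segments. A \emph{slope} is given by its angle with the $x$-axis. The \emph{vertex (or angular) resolution} is the smallest angle between two edges at a common endpoint, and the \emph{crossing resolution} is the smallest angle at a crossing. A curve is \emph{monotone} if its $y$-coordinate, or \emph{height}, increases strictly from one end to the other.

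\begin{proposition}[see {\cite[Chapter~4]{book}}]\label{pr:st}
Every $2$-connected loopless plane graph $H$ has a planar drawing, with the same faces and the same outer face, in which
\begin{enumerate}
\item[(i)] the vertices have distinct heights and the edges are monotone polylines, and
\item[(ii)] each inner face is bounded by two monotone paths that lead from its lowest to its highest vertex.
\end{enumerate}
\end{proposition}

This is the usual upward drawing of an $st$-orientation. Orient $H$ by an $st$-ordering~\cite{lec} for an edge $(s,t)$ of the outer face. Every face is then bounded by two directed paths~\cite{tt}, and $H$ has an upward planar polyline drawing with the given embedding~\cite{dt}. Parallel edges may be subdivided once they are oriented, and a slight rotation makes the heights distinct.

\section{1-bend drawings of subcubic 1-planar graphs}\label{sec:main}

Consider an edge $(u,v)$ with $u$ lower than $v$. We call it a \emph{hook} if it consists of a monotone polyline that rises from $u$ to the height of $v$, its \emph{stem}, followed by a horizontal segment that ends in $v$, its \emph{arm}. There is no arm if the stem ends in $v$ itself. By convention, a stem contains its upper end but not its starting point $u$.

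A \emph{hook drawing} is a drawing in which the vertices have distinct heights, all edges are hooks, and the stems are pairwise disjoint. In such a drawing, each crossing is between an arm and a stem, and at most one stem ends in each vertex. We first construct a hook drawing and then straighten its stems.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.85,
  v/.style={circle,fill,inner sep=1.4pt},every label/.style={font=\small}]
\begin{scope}
  \draw[gray,fill=gray!12] (0,0)--(1.3,1.7)--(0,2.8)--(-1.3,.8)--cycle;
  \draw[thick] (0,0)--(.8,1.7)--(0,2.8);
  \draw[thick] (-1.3,.8)--(-.4,1.7)--(1.3,1.7);
  \node[v,label=left:$a$] at (-1.3,.8) {};
  \node[v,label=right:$b$] at (0,0) {};
  \node[v,label=right:$c$] at (1.3,1.7) {};
  \node[v,label=right:$d$] at (0,2.8) {};
  \node at (0,-.6) {(a)};
\end{scope}
\begin{scope}[xshift=3.7cm]
  \draw[gray,fill=gray!12] (0,0)--(1.4,.7)--(1.6,1.7)--(0,2.8)--(-.8,1.4)--cycle;
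  \draw[thick] (1.4,.7)--(1.1,1.7)--(0,2.8);
  \draw[thick] (0,0)--(-.3,1.7)--(1.6,1.7);
  \node[v,label=left:$a$] at (0,0) {};
  \node[v,label=right:$b$] at (1.4,.7) {};
  \node[v,label=right:$c$] at (1.6,1.7) {};
  \node[v,label=left:$d$] at (0,2.8) {};
  \node at (.4,-.6) {(b)};
\end{scope}
\begin{scope}[xshift=7.2cm]
  \draw[gray,dashed] (-.3,1)--(3.4,1) node[right,black] {$\ell'_i$};
  \draw[gray,dashed] (-.3,1.7)--(3.4,1.7) node[right,black] {$\ell'_{i+1}$};
  \draw[thick] (0,0)--(0,1.7)--(1.9,1.7);
  \draw[thick] (1.9,0)--(1.9,1);
  \draw[thick,->] (1.9,1)--(.6,2.3);
  \draw[thick,->] (1.9,1)--(3.2,2.3);
  \node[v,label=below right:$v_i$] at (1.9,1) {};
  \node[v,label=above:$v_{i+1}$] at (1.9,1.7) {};
  \node at (1.6,-.6) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a)--(b) Two instances of the rule that puts a pair of crossing edges back into its kite. (c) One step of the sweep.}
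\label{fig:proof}
\end{figure}

\begin{lemma}\label{le:hook}
For every $1$-planar drawing of a subcubic graph $G$, there is a hook drawing of $G$ in which the same pairs of edges cross.
\end{lemma}

\begin{proof}
We may assume that $G$ has at least three vertices.

\paragraph{Removing the crossings.}
For each crossing, join every two cyclically consecutive endpoints of the two crossing edges by a new edge that closely follows these edges via the crossing point. Since no edge is crossed twice, the new edges can be drawn without crossings. Now delete all crossed edges. In the resulting plane graph $H$, each former crossing has its own inner face, its \emph{kite}. The kite is bounded by a $4$-cycle whose diagonals are the two deleted edges.

We make $H$ $2$-connected in the standard way. While $H$ is disconnected, join two components through a face incident to both. While it has a cutvertex, take two consecutive edges at this vertex that lie in different blocks, and join their other endpoints through the face between them. These faces are not kites, because the boundary of a kite is a single cycle. Finally, redraw $H$ by Proposition~\ref{pr:st}. So far, every edge is a hook without an arm.

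\paragraph{Reinserting the crossings.}
Let $K$ be a kite, $d$ its highest vertex, and $c$ its second highest vertex; see Fig.~\ref{fig:proof}(a)--(b). Then $c$ is an interior vertex of one of the two monotone paths that bound $K$, say the right one, and the next vertex on this path must be $d$. Let $a,b,c,d$ be the boundary cycle of $K$. The right path ends with $b,c,d$, the left path ends with the edge $(a,d)$, and both $a$ and $b$ are lower than $c$. Thus the horizontal line $\ell$ through $c$ meets $K$ in a single segment, which leads from a point of $(a,d)$ to $c$.

Draw $(b,d)$ as a stem that runs just inside $K$ along the path $b,c,d$. Draw $(a,c)$ as a stem that runs just inside $K$ along $(a,d)$ until it reaches $\ell$, followed by an arm to $c$. The two stems are disjoint, and the arm crosses $(b,d)$ exactly once. Do this in every kite, and then delete all edges that we added to $G$. Since different kites have disjoint interiors, we obtain a drawing of $G$ by hooks with the original crossing pairs. Two stems can meet only by ending in the same vertex.

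\paragraph{Separating the stems.}
Suppose that at least two stems end in a vertex $v$. As $\deg(v)\le3$, at most one arm ends in $v$, so one side of $v$, say the left, has no arm. Within a small disk around $v$, bend the leftmost stem that ends in $v$ so that it ends slightly to the left of $v$, and join it to $v$ by a short arm. This creates no crossing and reduces the number of edges without an arm. Repeating this step as long as possible makes the stems pairwise disjoint.
\end{proof}

\begin{lemma}\label{le:sweep}
For every hook drawing $\Gamma$ of a subcubic graph $G$, there is a hook drawing $\Gamma'$ of $G$ in which the same pairs of edges cross and each stem is a single segment of slope $\pi/4$, $\pi/2$, or $3\pi/4$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be the vertices from bottom to top, and let $\ell_i$ be the horizontal line through $v_i$ in $\Gamma$. The \emph{pattern} of $\ell_i$ is the left-to-right order of the stems that meet $\ell_i$, together with the position of $v_i$ in this order: either on one particular stem or in one particular gap. All arms on $\ell_i$ end in $v_i$. Hence the pattern determines on which side of $v_i$ each of these arms lies and which stems it crosses. It therefore suffices to place $v_1,\dots,v_n$ on horizontal lines $\ell'_1,\dots,\ell'_n$, from bottom to top, and to draw disjoint straight stems of the allowed slopes such that each $\ell'_i$ has the same pattern as $\ell_i$.

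Place $v_1$ anywhere. Suppose that $\Gamma'$ has been drawn up to and including $\ell'_i$, for some $i<n$; see Fig.~\ref{fig:proof}(c). Call a stem \emph{open} if it meets $\ell_{i+1}$ in $\Gamma$. An open stem either starts at $v_i$ or passes through $\ell_i$ at a point other than $v_i$. The stems of $\Gamma$ are monotone and disjoint. So their order on $\ell_{i+1}$ arises from the pattern of $\ell_i$ by deleting the stems that end on $\ell_i$ and replacing $v_i$ with the stems that start at $v_i$, taken from left to right.

In $\Gamma'$, prolong each open stem that starts below $v_i$ in its current direction. At most three stems start at $v_i$. Give them distinct directions among north-west, north, and north-east, respecting their left-to-right order in $\Gamma$. We now have finitely many upward rays. They leave $\ell'_i$ at distinct points, except for the rays from $v_i$, which diverge. Consequently, if we choose $\ell'_{i+1}$ close enough above $\ell'_i$, then no two rays meet above $\ell'_i$ and on or below $\ell'_{i+1}$, and the rays reach $\ell'_{i+1}$ in the order described in the previous paragraph.

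Place $v_{i+1}$ on $\ell'_{i+1}$ at the position prescribed by the pattern of $\ell_{i+1}$. The stems of the edges with upper endpoint $v_{i+1}$ end on $\ell'_{i+1}$, and we add their arms. Now $\ell'_{i+1}$ has the same pattern as $\ell_{i+1}$, which completes the induction.
\end{proof}

Apply Lemmas~\ref{le:hook} and~\ref{le:sweep} to any $1$-planar drawing of a subcubic graph. The crossing pairs do not change, so the result is $1$-planar. Each edge is a segment of slope $\pi/4$, $\pi/2$, or $3\pi/4$, possibly followed by a horizontal segment. Since no two edges overlap, every angle at a vertex or a crossing is a positive multiple of $\pi/4$. This proves our result.

\begin{theorem}\label{thm:main}
Every subcubic $1$-planar graph, and in particular every $3$-connected cubic one, has a $1$-bend $1$-planar drawing whose slopes lie in $\{0,\frac{\pi}{4},\frac{\pi}{2},\frac{3\pi}{4}\}$ and whose vertex and crossing resolution are at least $\pi/4$.
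\end{theorem}

\section{Open problems}\label{sec:open}

Two questions remain. (1)~Are three slopes always enough? With a fixed embedding, two are not~\cite{kmss}. Our sweep needs the fourth slope only at vertices that lie below all three of their neighbors. (2)~Can the drawings of Theorem~\ref{thm:main} be made to fit on a grid of polynomial size? The strips in Lemma~\ref{le:sweep} may be very thin, and we claim no bound on the area.

\end{document}
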